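\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\gE}{g_{\mathbb{E}}}

\title[Spacetime PMT for singular initial data]{The spacetime positive mass theorem for singular initial data sets}
\author{Claude}
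\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the spacetime positive mass theorem, in all dimensions and for asymptotically flat or hyperboloidal ends, in the presence of a singular set of codimension greater than $3-\frac2n$ near which only the trace of the second fundamental form is controlled. We show by examples that this control is necessary: without it, a single singular point of a uniformly Euclidean metric can hide negative mass.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Singular initial data sets}

The spacetime positive mass theorem (PMT) states that a complete initial data set $(M^n,g,k)$ has energy-momentum $E\ge|P|$ if it satisfies the dominant energy condition (DEC) $\mu\ge|J|$, where
$$
\mu=\tfrac12\big(R_g+(\tr k)^2-|k|^2\big),\qquad J=\divv k-d\tr k .
$$
After the work of \cite{SY81,Wit81,EHLS16}, it is now available in all dimensions \cite{BW26b,HKLZ26,Tsa26}. The case $k=0$ is the Riemannian PMT, and the case $k=g$ is the PMT for asymptotically hyperbolic (AH) manifolds.

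Singularities have been studied extensively in these two special cases, largely because of Schoen's conjecture that a singular set of codimension three of an $L^\infty$ metric is invisible to scalar curvature; see \cite{LM19,DSW24,HSY25,BHHSZ26}. For $k=0$, Khuri, Wang and Wang \cite{KWW26} proved the PMT for $L^\infty$ metrics with $\dim_H\cS<n-3+\frac2n$. For $k=g$, Shi, Sun and Wang \cite{SSW26} proved it on almost manifolds with $\dim_H\cS<\frac{n-2}2$, under a Ricci or RCD condition. For general $k$, the results we know concern corners and creases along a hypersurface \cite{Tsa21,KKL25,JW26}, or assume the DEC in the sense of distributions \cite{Shi18}.

The question raised in \cite{SSW26} is which singularities contribute positively to the mass. We study it for general initial data. The answer is no longer decided by the metric and the size of the singular set. It also depends on the mean curvature $\tr k$, while the trace-free part of $k$ needs no restriction.

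We use the asymptotics of \cite{HKLZ26}. An end is \emph{asymptotically flat} (AF) if
$$
g-\gE\in C^{6,\beta}_{-q},\quad k\in C^{5,\beta}_{-q-1},\quad \mu,J\in C^{0,\beta}_{-n-q_0},\qquad \tfrac{n-2}2<q<n-2,\quad q_0>0,
$$
where $\gE$ is the Euclidean metric. It is \emph{hyperboloidal} if, with $g_{\mathbb H}=dr^2+\sinh^2r\,g_{S^{n-1}}$ and weights that are powers of $e^r$,
$$
g-g_{\mathbb H}\in C^{6,\beta}_{-q},\quad k-g\in C^{5,\beta}_{-q},\quad \mu,J\in C^{4,\beta}_{-n-q_0},\qquad \tfrac n2<q<n,\quad q_0>0 .
$$
In both cases $(E,P)$ is given by the usual flux integrals \cite[Section 3]{HKLZ26}.

\begin{definition}\label{def:data}
A singular initial data set $(M,g,k)$ of dimension $n\ge3$ is a metric space $(M,d)$ with compact closed balls, and a decomposition $M=\cR\sqcup\cS$, such that:
\begin{enumerate}[(i)]
\item $\cS$ is compact, and $\cR$ is a connected smooth $n$-manifold without boundary, with a smooth metric $g$ satisfying $d\le d_g$ and a smooth symmetric $2$-tensor $k$;
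\item $\cR$ contains an AF or hyperboloidal end $\cE$, which is closed in $M$;
\item on $M\setminus\cE$ we have $\tr k\ge0$ outside a bounded set.
\end{enumerate}
We say that $\cS$ has codimension greater than $c$ if there are $N>c+\dim_H\cS$ and $C$ with $\Vol_g(B_r(x)\cap\cR)\le Cr^N$ for all $x\in\cS$ and $r\le1$.
\end{definition}

Condition (iii) allows other ends of arbitrary geometry, and is void if there are none. One may take $N=n$ for the almost manifolds of \cite{BHHSZ26,SSW26}, and for $L^\infty$ metrics, that is, metrics on a smooth manifold which are locally uniformly equivalent to a smooth one.

\begin{theorem}\label{thm:pmt}
For $n\ge3$ and $c>3-\frac2n$ there is $\delta=\delta(n,c)>0$ with the following property. Let $(M,g,k)$ be a singular initial data set with the DEC on $\cR$, and let $\cS$ have codimension greater than $c$. Suppose that for some neighborhood $U$ of $\cS$,
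\begin{equation}\label{eq:form}
\int(\tr k)^2\phi^2\le\delta\int|d\phi|^2\qquad\text{for all }\phi\in C_c^\infty(U\setminus\cS).
\end{equation}
Then
$$
E\ge|P| .
$$
Equality forces $\mu=|J|$ on $\cR$. If moreover $\cE$ is AF and $\cR$ is spin, then equality implies that $\cR$ carries a nonzero parallel spacetime spinor, and $E=0$ implies that $(\cR,g,k)$ is locally a spacelike hypersurface of Minkowski space.
\end{theorem}

\begin{remark}\label{rem:Ln}
Suppose that the Sobolev inequality holds near $\cS$, as it does for $L^\infty$ metrics and for almost manifolds \cite[Lemmas 2.2 and 2.4]{BHHSZ26}. If $\tr k\in L^n$ near $\cS$, then H\"older's inequality gives \eqref{eq:form} for any $\delta$ once $U$ is small. If $g$ is an $L^\infty$ metric and $\cS$ is a submanifold of codimension at least three, then $\tr k=o(d(\cdot,\cS)^{-1})$ also suffices, by Hardy's inequality.
\end{remark}

The case $k=0$ contains the inequality of \cite{KWW26}. The case $k=g$ removes the curvature hypotheses from the inequality of \cite[Theorem 1.3]{SSW26} and allows larger singular sets.

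\begin{corollary}\label{cor:AH}
Let $M^n$ be an almost manifold with an AH end and arbitrary other ends, as in \cite{SSW26}. If $R_g\ge-n(n-1)$ on $\cR$ and $\dim_H\cS<n-3+\frac2n$, then the energy-momentum of the AH end satisfies $E\ge|P|$, with equality only if $R_g\equiv-n(n-1)$.
\end{corollary}

The bound on $c$ cannot be lowered. The Schwarzschild metric of negative mass has $k=0$ and one singular point, about which balls have volume comparable to $r^{3-2/n}$. Our second theorem shows that the condition on $\tr k$ is needed too.

\begin{theorem}\label{thm:examples}
For every $n\ge3$ there are one-ended AF singular initial data sets, with the DEC on $\cR$ and $E<0$, of each of the following kinds. Here $r=d(\cdot,\cS)$, and all bounds are near $\cS$.
\begin{enumerate}[(a)]
\item $M$ is a smooth manifold, $g$ is an $L^\infty$ metric, $\cS$ is a smooth $(n-3)$-sphere (one point if $n=3$), and $|k|\le Cr^{-1}|\log r|$. In particular $k\in L^p$ for all $p<3$.
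\item $\cS$ has codimension greater than $c$ for every $c<3$, $|k|\le Cr^{-1}$, and \eqref{eq:form} holds for some finite $\delta$.
\item $M=\R^n$, $\cS=\{0\}$, the data are vacuum, and $|g-\gE|\le e^{-1/|x|}$. Such data also exist with a hyperboloidal end.
\end{enumerate}
\end{theorem}

Thus the analogue of Schoen's conjecture for the spacetime PMT is false in every dimension. By (b), the smallness of $\delta$ in Theorem \ref{thm:pmt} is necessary. By (a), the rate $r^{-1}$ in Remark \ref{rem:Ln} is optimal up to a logarithm, and in dimension three the exponent $3$ is exactly optimal. We do not determine the optimal exponent for $n\ge4$, and we do not prove full rigidity in the non-spin or hyperboloidal cases.

To prove Theorem \ref{thm:pmt}, we replace the singular data by smooth complete data with the same end (Proposition \ref{prop:smooth}). We blow up $\cS$ conformally, as in \cite{HSY25,BHHSZ26,BW26a,KWW26}, where the last paper already reaches the threshold $3-\frac2n$. For $k\ne0$ a conformal factor $e^{2w}$ produces an error $k(\nabla w,\cdot)$ in $J$, and we have no bound for it. We therefore damp $k$ with the weight of the Lichnerowicz--York conformal method. All harmful terms then involve only $\tr k$, and they are absorbed by a Schr\"odinger supersolution provided by \eqref{eq:form}. Next we add to $k$ a growing multiple of the metric. This is the shielding principle of \cite{LUY21}, in the form used in \cite{Tsa26}. Once the multiple is large, any metric satisfies the DEC, so we can cut off the singular set and insert a compact cap. It remains to apply the smooth theorem:

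\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{HKLZ26}}]\label{thm:smooth}
A smooth, complete, connected initial data set of dimension $n\ge3$ without boundary, with a single AF or hyperboloidal end and the DEC, satisfies $E\ge|P|$.
\end{theorem}

For Theorem \ref{thm:examples}(a) and (b) we start from a cosmic string of negative tension. This singularity has codimension two and is known to allow negative mass, cf.\ \cite{LM19,KWW26}. We choose a slice of the spacetime that meets the worldsheet of the string in a null zigzag. The string then has length zero in the induced metric, and the codimension rises to three. Spacelike graphs with light segments appear, for a different purpose, in \cite{BS82,BIMM21}. Part (c) applies the Lorentzian Nash--Kuiper corrugation of Boukholkhal \cite{Bou24} to a slice of the negative mass Schwarzschild spacetime.

\subsection{Organization of the paper}

Section \ref{sec:deform} collects the deformations of initial data that we use. In Section \ref{sec:singular} we remove the singular set and prove Theorem \ref{thm:pmt} and Corollary \ref{cor:AH}. In Section \ref{sec:examples} we prove Theorem \ref{thm:examples}. The Appendix contains the corrugation lemma.

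\section{The conformal deformation}\label{sec:deform}

Throughout, $\tau=\tr k$ and $\sigma=2(\mu-|J|)$, so that the DEC reads $\sigma\ge0$.

\subsection{Local formulas}

Given functions $w,\lambda,h$, put
\begin{equation}\label{eq:deform}
\tilde g=e^{2w}g,\qquad \tilde k=e^w\Big(\lambda k+\frac h{n-1}\,g\Big),
\end{equation}
and write $Q(w)=-2(n-1)\Delta w-(n-1)(n-2)|dw|^2$. All norms below refer to $g$.

\begin{lemma}\label{lem:formula}
We have
\begin{align*}
2e^{2w}\tilde\mu&=2\mu+Q(w)+(1-\lambda^2)(|k|^2-\tau^2)+2\lambda\tau h+\tfrac n{n-1}h^2,\\
e^w\tilde J&=\lambda J+k\big(\nabla\lambda+(n-1)\lambda\nabla w,\cdot\big)-\tau\,d\lambda-dh+h\,dw .
\end{align*}
Consequently, if $\lambda=1$, then
\begin{equation}\label{eq:one}
e^{2w}\tilde\sigma\ge\sigma+Q(w)+2\tau h+\tfrac n{n-1}h^2-2\big|(n-1)k(\nabla w,\cdot)-dh+h\,dw\big| .
\end{equation}
If $w\ge0$ and $\lambda=e^{-(n-1)w}$, then
\begin{equation}\label{eq:two}
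\begin{split}
e^{2w}\tilde\sigma\ge{}&\sigma+Q(w)-(1-\lambda^2)\tau^2-2(n-1)|\tau||dw|\\
&-2|\tau h|+\tfrac n{n-1}h^2-2|dh-h\,dw| .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $T=e^{-w}\tilde k$. The conformal change formulas give
$$
2e^{2w}\tilde\mu=R_g+Q(w)+(\tr T)^2-|T|^2,\qquad e^w\tilde J=\divv T-d\tr T+(n-1)T(\nabla w,\cdot).
$$
Substituting $T$ gives the two identities. The inequalities follow since $e^{2w}|\tilde J|_{\tilde g}=|e^w\tilde J|$. For \eqref{eq:two}, note that $\lambda\le1$ and that the term $k(\cdots)$ in $\tilde J$ vanishes.
\end{proof}

The next lemma is a standard way of spreading a strict inequality, cf.\ \cite{Loh99}.

\begin{lemma}\label{lem:spread}
Suppose that $\sigma\ge0$ on $\cR$ and $\sigma>0$ at some point, and let $K\subset\cR$ be compact. There is an arbitrarily $C^\infty$-small $w\in C_c^\infty(\cR)$ such that $(e^{2w}g,e^wk)$ satisfies the DEC, strictly on $K$.
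\end{lemma}

\begin{proof}
Let $B$ be a small ball with $\sigma>0$ on $\bar B$, and let $D\Subset\cR$ be a connected smooth domain containing $K\cup\bar B$. Take a Morse function $\rho$ on $\bar D$ that is positive in $D$ and has $\partial D$ as a regular zero set. After an isotopy, its critical points lie in $B$. Let $\phi=e^{-\Lambda/\rho}$ in $D$ and $\phi=0$ elsewhere. On $D\setminus B$,
$$
\frac{\Delta\phi}{|d\phi|}=(\Lambda\rho^{-2}-2\rho^{-1})|d\rho|+\frac{\Delta\rho}{|d\rho|}>|k|+1
$$
if $\Lambda$ is large. For $w=-\epsilon\phi$, $h=0$ and small $\epsilon$, \eqref{eq:one} gives $\tilde\sigma>0$ on $D\setminus B$. On $B$ this holds by continuity.
\end{proof}

\subsection{Deformations of the end}

\begin{lemma}\label{lem:end}
Let $(M,g,k)$ be a singular initial data set with the DEC.
\begin{enumerate}[(a)]
\item There are data $(g_\epsilon,k_\epsilon)$ satisfying the DEC, strictly at some point, which equal $(a_\epsilon^2g,a_\epsilon k)$ off $\cE$ for constants $a_\epsilon\ge1$. As $\epsilon\to0$, we have $a_\epsilon\to1$, the data converge to $(g,k)$ in the weighted norms on $\cE$, and $(E_\epsilon,P_\epsilon)\to(E,P)$.
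\item If $\sigma>0$ at some point, then there are data with the DEC, $E'<E$ and $P'=P$, which differ from $(g,k)$ only on $\cE$ and on a compact subset of $\cR$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa=0$ in the AF case and $\kappa=1$ in the hyperboloidal case. We use \eqref{eq:deform} with $\lambda=1$, $w=\epsilon\phi$ and $h=(n-1)\kappa\chi(e^w-1)$. Here $\phi$ is bounded, and $\chi$ is a cutoff supported in $\cE$ and equal to $1$ near infinity. By \eqref{eq:one},
\begin{equation}\label{eq:lin}
e^{2w}\tilde\sigma\ge\sigma+2(n-1)\epsilon\,\cL\phi-C\epsilon^2\big(|d\phi|^2+\kappa(\chi+|d\chi|)\phi^2\big),
\end{equation}
where
$$
\cL\phi=-\Delta\phi+\kappa\chi\tau\phi-\big|k(\nabla\phi,\cdot)-\kappa\,d(\chi\phi)\big| .
$$
Let $\eta=\frac12\min\{q,1\}$, and put
$$
u_\pm=\pm|x|^{2-n}-|x|^{2-n-\eta}\quad(\kappa=0),\qquad u_\pm=\pm e^{-nr}-e^{-(n+\eta)r}\quad(\kappa=1).
$$
Near infinity, $\cL u_\pm$ is asymptotic to $\eta(n-2+\eta)|x|^{-n-\eta}$, respectively to $\eta(n+1+\eta)e^{-(n+\eta)r}$. This dominates the quadratic terms in \eqref{eq:lin}. If $\phi$ is a positive multiple of $u_\pm$ near infinity, then $\tilde k-\kappa\tilde g=e^w(k-\kappa g)$ there and the type of the end is preserved. In the flux integrals, $P$ is unchanged and $E$ changes by $\pm C_0\epsilon$ with $C_0>0$.

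For (b), use Lemma \ref{lem:spread} to make $\sigma>0$ on an annulus far out in $\cE$. Let $\phi$ be $u_-$ beyond the annulus, cut $\phi$ and $\chi$ off inside the annulus, and take $\epsilon$ small.

For (a), we need a $\phi$ that is constant off $\cE$. Let $\Theta$ denote a smooth concave function with $\Theta(t)=t$ for small $t$ and $\Theta$ constant for large $t$. Where $\kappa\chi=0$ we have $\cL\Theta(u)\ge\Theta'(u)\cL u$ and $|d\Theta(u)|^2\le\Theta'(u)|du|^2$. If $\kappa=0$, we may therefore take $\phi=\Theta(u_+)$, with the transition of $\Theta$ located far out in $\cE$.

If $\kappa=1$, let $\phi_1=e^{-r/2}$, and let $\chi=\chi(r)$ vary far out in $\cE$ with $|\chi'|\le\frac18$. For large $r$,
$$
\cL\phi_1\ge\big(\tfrac{n-1}2-\tfrac14-\tfrac12-\tfrac18-o(1)\big)\phi_1>0 .
$$
Take $\phi=\Theta(\phi_1)$ where $\chi=0$, and $\phi=\phi_1$ where $\chi$ varies. Where $\chi=1$, take $\phi=\phi_1\Theta_1(Au_+/\phi_1)$. Here $\Theta_1$ is a concave smoothing of $\min\{t,1\}$, and $A$ is so large that the transition occurs inside $\{\chi=1\}$. The last expression is concave, nondecreasing and $1$-homogeneous in $(\phi_1,Au_+)$, so it satisfies $\cL\phi>0$. In both cases \eqref{eq:lin} proves (a) for small $\epsilon$.
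\end{proof}

\section{Initial data with an asymptotic end and singularities}\label{sec:singular}

\subsection{Supersolutions on the regular part}

Let $\cS$ have codimension greater than $c>2$, and let $U$ be a bounded neighborhood of $\cS$ with smooth boundary. Since $\cR$ is connected, every component of $U\setminus\cS$ reaches $\partial U$. We use no Poincar\'e or Harnack inequality near $\cS$.

\begin{lemma}\label{lem:z}
There is a smooth superharmonic function $z\ge1$ on $U\setminus\cS$ that tends to $\infty$ at $\cS$, with the following property. If $a(c-2)>1$, then the $z^{2a}g$-distance from any compact subset of $U\setminus\cS$ tends to $\infty$ at $\cS$.
\end{lemma}

\begin{proof}
Let $x\in\cS$ and let $r$ be small. By smoothing $d(x,\cdot)$ and Sard's theorem, choose a closed subset $A$ of $\cR$ with smooth boundary and $B_{2r}(x)\cap\cR\subset A\subset B_{3r}(x)$. Let $e$ minimize the Dirichlet energy among the functions in $H^1_{\mathrm{loc}}(\bar U\setminus\cS)$ that equal $1$ on $A$ and $0$ on $\partial U$. Then $0\le e\le1$, and $e$ is continuous on $U\setminus\cS$ and harmonic off $A$. Comparison with a truncation of $4-d(x,\cdot)/r$ shows that its energy satisfies $\mathcal D\le Cr^{N-2}$.

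For $0<t\le1$, the test function $\min\{e,t\}-te$ gives $\int_{\{e<t\}}|de|^2=t\mathcal D$. Fix a small closed ball $K\subset U\setminus\cS$, and let $t=\min_Ke$. If $t>0$, the function $\min\{e,t\}/t$ equals $1$ on $K$, vanishes on $\partial U$, and has energy $\mathcal D/t$. Since $K$ is joined to $\partial U$ within $\bar U\setminus\cS$, this energy is at least some $c_K>0$. The Harnack inequality near $K$ now gives, for small $r$,
\begin{equation}\label{eq:small}
\sup_Ke\le C_Kr^{N-2}.
\end{equation}
Fix a smooth concave $\Theta$ with $\Theta(t)=t$ for $t\le\frac14$ and $\Theta$ constant for $t\ge\frac34$. Then $z_{x,r}=\Theta(e)$ is smooth and superharmonic on $U\setminus\cS$, and is at least $\frac14$ on $B_{2r}(x)$.

Since $\dim_H\cS<N-c$, for each large $j$ we can cover $\cS$ by finitely many balls $B_{r_{ji}}(x_{ji})$ centered on $\cS$ with $\sum_ir_{ji}^{N-c}\le2^{-j}$. Put
$$
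z=1+\sum_{j,i}r_{ji}^{2-c}\,z_{x_{ji},r_{ji}} .
$$
By \eqref{eq:small}, the series converges locally uniformly, and locally all but finitely many terms are harmonic. So $z$ is smooth and superharmonic. On the double of a covering ball of radius $r$ we have $z\ge\frac14r^{2-c}$, so $z\to\infty$ at $\cS$. For large $j$, a curve from a fixed compact set into the $j$-th cover crosses an annulus $B_{2r}\setminus B_r$ of that cover. Its $z^{2a}g$-length is then at least $4^{-a}r^{1-a(c-2)}$, which tends to $\infty$ with $j$.
\end{proof}

\begin{lemma}\label{lem:v}
Let $0<\theta<\frac12$ and $\Lambda>0$, and suppose that \eqref{eq:form} holds on $U$ with constant $\theta/\Lambda$. Let $U'\Subset U$ be a neighborhood of $\cS$. There is a smooth $v>0$ on $U\setminus\cS$ such that $v\ge C^{-1}z^{1-2\theta}$ on $U'\setminus\cS$, and $s=\log v$ satisfies
\begin{equation}\label{eq:s}
-\Delta s\ge(1+\theta)|ds|^2+\Lambda\tau^2 .
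\end{equation}
\end{lemma}

\begin{proof}
The operator $-\Delta-\theta^{-1}\Lambda\tau^2$ is nonnegative on $C_c^\infty(U\setminus\cS)$. Hence it has a positive solution $\varphi$ on $U\setminus\cS$, by \cite[Theorem 1]{FCS80}, whose proof does not use completeness. For $\epsilon>0$, the function $\varphi+\epsilon z$ is superharmonic and tends to $\infty$ at $\cS$. The minimum principle and $\epsilon\to0$ give $\varphi\ge\min_{\partial U'}\varphi>0$ on $U'\setminus\cS$.

Put $v=z^{1-2\theta}\varphi^\theta$. By the Cauchy--Schwarz inequality,
$$
-\Delta s\ge(1-2\theta)|d\log z|^2+\theta|d\log\varphi|^2+\Lambda\tau^2\ge\frac{|ds|^2}{1-\theta}+\Lambda\tau^2 . \qedhere
$$
\end{proof}

\subsection{Removing the singular set}

We now fix the constants. Put
$$
b=\frac{(n-1)(n-2)}n,\qquad \alpha=\frac{1+(1-\theta)(n-2)}b .
$$
As $\theta\to0$ we have $\alpha\to\frac n{n-2}$. The hypothesis $c>3-\frac2n$ says that $\frac n{n-2}(c-2)>1$. So we can fix $\theta\in(0,\frac12)$, depending only on $n$ and $c$, with
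\begin{equation}\label{eq:theta}
\alpha(1-2\theta)(c-2)>1 .
\end{equation}
Set $\Lambda=1+3/\theta$ and $\delta=\theta/(2\Lambda)$.

\begin{lemma}\label{lem:key}
Let $v>0$ satisfy \eqref{eq:s}. Put $G=1+v$ and $\hat g=G^{2\alpha}g$, and let $\psi$ be a smooth function supported in $\{v\ge1\}$. Apply \eqref{eq:deform} with
$$
w=b^{-1}\log G,\qquad\lambda=e^{-(n-1)w},\qquad h=G^\alpha\psi .
$$
Then
\begin{equation}\label{eq:key}
e^{2w}\tilde\sigma\ge\sigma+\theta\frac vG|ds|^2+G^{2\alpha}\Big(\frac\theta2\psi^2-2|d\psi|_{\hat g}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $p=v/G$ and $m=2(n-1)/b=\frac{2n}{n-2}>2$. Then $b\,dw=p\,ds$ and $b\,\Delta w=p\Delta s+p(1-p)|ds|^2$. Since $2b-(n-2)=(n-2)^2/n$, inequality \eqref{eq:s} gives
$$
Q(w)\ge mp\big(\theta|ds|^2+\Lambda\tau^2\big)+\tfrac{(n-1)(n-2)^2}n|dw|^2 .
$$
We estimate the negative terms of \eqref{eq:two}. First, $1-\lambda^2=1-(1-p)^m\le mp$. Second,
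$$
2(n-1)|\tau||dw|=mp|\tau||ds|\le mp\big(\tfrac\theta2|ds|^2+\tfrac1{2\theta}\tau^2\big).
$$
Third, $mp\ge1$ wherever $h\ne0$, so that
$$
2|\tau h|\le\tfrac\theta2h^2+\tfrac2\theta\,mp\,\tau^2 .
$$
Finally, $dh-h\,dw=(1-\theta)(n-2)h\,dw+G^\alpha d\psi$ by the choice of $\alpha$. Hence
$$
2|dh-h\,dw|\le(1-\theta)\Big(\tfrac n{n-1}h^2+\tfrac{(n-1)(n-2)^2}n|dw|^2\Big)+2G^{2\alpha}|d\psi|_{\hat g}.
$$
Insert these bounds in \eqref{eq:two}. The coefficient of $mp\,\tau^2$ is $\Lambda-1-\frac5{2\theta}\ge0$, and \eqref{eq:key} follows.
\end{proof}

\begin{proposition}\label{prop:smooth}
Let $(M,g,k)$ satisfy the hypotheses of Theorem \ref{thm:pmt}, with $\sigma>0$ at some point, and let $K\subset\cR$ be compact. There is a smooth complete one-ended initial data set $(M',g',k')$ with the DEC and $K\cup\cE\subset M'$, such that $(g',k')$ is arbitrarily $C^2$-close to $(g,k)$ on $K\cup\cE$ and equals $(g,k)$ near infinity. If $\cR$ is spin, so is $M'$.
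\end{proposition}

\begin{proof}
We may assume that $K\cup\cE$ is connected, and that $U$ is bounded, has smooth boundary, and misses $K\cup\cE$. Choose neighborhoods $U''\Subset U'\Subset U$ of $\cS$. Let $\Omega_\infty$ be a closed region with smooth compact boundary, disjoint from $\bar U\cup K\cup\cE$, on which $\tau\ge0$, and such that $M\setminus(\cE\cup\Omega_\infty)$ is bounded. It is empty if $\cE$ is the only end.

By Lemma \ref{lem:spread}, we may assume that $\sigma>0$ on $\bar U'\setminus U''$ and on $\partial\Omega_\infty$. This small conformal change preserves the sign of $\tau$. It at most doubles the constant in \eqref{eq:form}, which is now $\theta/\Lambda$. We multiply $d$ by a constant to restore $d\le d_g$.

\textbf{Step 1: Blowing up $\cS$.} Let $v$ be $\epsilon$ times the function of Lemma \ref{lem:v}; it still satisfies \eqref{eq:s}. Let $\chi$ be a cutoff supported in $U'$ and equal to $1$ on $U''$. On $\cR$ put
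$$
G=1+\chi v,\qquad w=b^{-1}\log G,\qquad\lambda=e^{-(n-1)w}.
$$
Fix $\epsilon$ so small that the deformation \eqref{eq:deform} with $h=0$ preserves $\sigma>0$ on the compact set $\bar U'\setminus U''$, and that $v<1$ there. On $U''\setminus\cS$ this deformation preserves the DEC by Lemma \ref{lem:key}.

Let $t>1$ be a regular value of $v$, and put $\Omega_\cS=\{v\ge t\}\cap U''$ and $\Omega=\Omega_\cS\sqcup\Omega_\infty$. Then $\partial\Omega$ is compact, and $\hat g=G^{2\alpha}g$ is complete on $\Omega$. Near $\cS$, this follows from Lemmas \ref{lem:z} and \ref{lem:v} and from \eqref{eq:theta}. Smoothing the $\hat g$-distance from $\partial\Omega$ gives a smooth proper function $\varrho:\Omega\to[0,\infty)$ with $\varrho^{-1}(0)=\partial\Omega$ and $|d\varrho|_{\hat g}\le2$.

\textbf{Step 2: Shielding.} Take $h=G^\alpha\Psi(\varrho)$ on $\Omega$ and $h=0$ elsewhere, where $\Psi\ge0$ is nondecreasing and vanishes near $0$. On $\Omega$ we have
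\begin{equation}\label{eq:shield}
e^{2w}\tilde\sigma\ge\sigma_0+G^{2\alpha}\big(\tfrac\theta2\Psi^2-4\Psi'\big),
\end{equation}
where $\sigma_0\ge0$ is continuous, independent of $\Psi$, and positive on $\partial\Omega$. On $\Omega_\cS$ this is \eqref{eq:key}, since $ds\ne0$ on $\{v=t\}$. On $\Omega_\infty$ it is \eqref{eq:one}, since $w=0$ and $\tau h\ge0$. Fix $r_0>0$ with $\sigma_0>0$ on $\{\varrho\le r_0\}$.

For large $T$ and $A$, take $\Psi=\chi_0/F$. Here $\chi_0$ is a fixed cutoff that rises from $0$ to $1$ inside $(0,r_0)$, and $F$ is smooth with
$$
F(r)=\tfrac\theta{16}(T-r)\ \text{ on }[0,r_0],\qquad-\tfrac\theta8\le F'\le0,\qquad F=A^{-1}\ \text{ on }[T,\infty).
$$
On $[r_0,\infty)$ we have $\Psi'\le\frac\theta8\Psi^2$. On $[0,r_0]$ we have $\Psi'=O(1/T)$, independently of $A$. By \eqref{eq:shield}, we can fix $T$ so that the deformed data satisfy the DEC on $\cR$ for all large $A$.

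\textbf{Step 3: Capping.} Let $T'>T$ be a regular value of $\varrho$, and let $M_1$ be the component of $\cR\setminus\{\varrho>T'\}$ that contains $K\cup\cE$. It has compact boundary, and $\cE$ is its only end. Let $Z$ be a second copy of $M_1$, with its end closed up by a point, and put $M'=M_1\cup_{\partial M_1}Z$. This manifold is spin if $\cR$ is.

Extend $g,k,w,\lambda,G$ smoothly over $Z$, keeping $g$ and $G$ positive, and put $h=AG^\alpha$ on $Z$. This agrees with the definition of $h$ near $\partial M_1$. As $Z$ is compact, the identities in Lemma \ref{lem:formula} give $\tilde\sigma\ge C^{-1}A^2-CA-C$ on $Z$, with $C$ independent of $A$. For large $A$, the data $(\tilde g,\tilde k)$ on $M'$ have all the stated properties.
\end{proof}

\subsection{Proof of the positive mass theorem}

Let $(M,g,k)$ be as in Theorem \ref{thm:pmt}. The data $(g_\epsilon,k_\epsilon)$ of Lemma \ref{lem:end}(a) satisfy the same hypotheses, because \eqref{eq:form} is scale invariant and we may shrink $U$. Proposition \ref{prop:smooth} and Theorem \ref{thm:smooth} give $E_\epsilon\ge|P_\epsilon|$. Letting $\epsilon\to0$, we obtain $E\ge|P|$.

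If $\sigma>0$ somewhere, we apply this inequality to the data of Lemma \ref{lem:end}(b) and get $E>E'\ge|P|$. So equality forces $\mu=|J|$.

For Corollary \ref{cor:AH}, take $k=g$. Then $J=0$, $2\mu=R_g+n(n-1)$ and $\tau=n$. An AH end in the sense of \cite{SSW26} becomes a hyperboloidal end, and $(E,P)$ is a positive multiple of its mass vector. We may take $N=n$, and \eqref{eq:form} holds by Remark \ref{rem:Ln}. \qed

\subsection{Proof of rigidity in the spin case}

Assume that $\cE$ is AF, $\cR$ is spin and $E=|P|$. As in \cite{SSW26}, we pass to the limit in almost parallel spinors. By Lemma \ref{lem:end}(a) and Proposition \ref{prop:smooth}, there are smooth complete spin data $(M_j,g_j,k_j)$ with the DEC that converge to $(g,k)$ in $C^2_{\mathrm{loc}}(\cR)$ and in the weighted $C^2$ norms on $\cE$. Moreover $E_j\to E$ and $P_j=P$.

Let $\bar\nabla$ be the spacetime spin connection, and let $\psi_0$ be a constant spinor on $\cE$. Witten's theorem \cite{Wit81}, \cite[Section 8.3]{Lee19} provides spinors $\psi_j$ on $M_j$ with $|x|^{-1}(\psi_j-\psi_0)\in L^2(\cE)$ and
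$$
\int_{M_j}|\bar\nabla\psi_j|^2\le C_n\langle\psi_0,(E_j-\mathsf P)\psi_0\rangle ,
$$
where $\mathsf P$ is a self-adjoint endomorphism with eigenvalues $\pm|P|$. Choose $\psi_0\ne0$ with $\mathsf P\psi_0=E\psi_0$, so that the right side tends to $0$.

On $\{|x|\ge R\}$, with $R$ large, Hardy's inequality $\int|x|^{-2}|\xi|^2\le C\int|\bar\nabla\xi|^2$ holds for all $\xi$ with $|x|^{-1}\xi\in L^2$, uniformly in $j$. Also $\bar\nabla\psi_0=O(|x|^{-q-1})$ is bounded in $L^2$. Hence $|x|^{-1}(\psi_j-\psi_0)$ is bounded in $L^2$ there. Since $\cR$ is connected, the Poincar\'e inequality then bounds $\psi_j$ in $H^1_{\mathrm{loc}}(\cR)$. A weak limit $\psi$ satisfies $\bar\nabla\psi=0$ and $|x|^{-1}(\psi-\psi_0)\in L^2$. As $|x|^{-1}\notin L^2$, it is nonzero.

If $E=0$, every $\psi_0$ is allowed, and we obtain a parallel frame. Then $\bar\nabla$ is flat. This says that $(g,k)$ satisfies the Gauss and Codazzi equations of Minkowski space, so it embeds there locally. The proof of Theorem \ref{thm:pmt} is complete. \qed

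\section{Singularities with negative mass}\label{sec:examples}

Use cylindrical coordinates $(x,y,\vartheta)$ on $\R^3$, where $y\ge0$ is the distance to the $x$-axis. Let $I=\{y=0,\ 0\le x\le L\}$, and let $\rho$ be the Euclidean distance to $I$. We write $\simeq$ for equivalence up to constant factors.

\subsection{A string of negative tension}

We first describe an endpoint of the string. Fix a smooth nonzero $\eta\ge0$ supported in $(\frac\pi6,\frac\pi3)$. For small $\epsilon>0$ put
$$
b(\varphi)=\sin(\varphi+\epsilon)-\frac{\sin\epsilon}{\int\eta\sin}\int_\varphi^\pi\eta(s)\sin(s-\varphi)\,ds,\qquad0\le\varphi\le\pi-\epsilon .
$$
Then $b''+b\le0$ and $b=\sin(\varphi+\epsilon)$ for $\varphi\ge\frac\pi3$. For $\varphi\le\frac\pi6$ we have $b=A\sin\varphi$, where
$$
A=\cos\epsilon+\sin\epsilon\,\frac{\int\eta\cos}{\int\eta\sin},\qquad A-1\simeq\epsilon .
$$
So the cone $dr^2+r^2(d\varphi^2+b^2d\vartheta^2)$ has $\Ric\ge0$. It is smooth except along the ray $\varphi=0$, where the cone angle is $2\pi A>2\pi$. We view it as a metric on $\R^3$ in spherical coordinates, after reparametrizing $[\frac{5\pi}6,\pi-\epsilon]$ onto $[\frac{5\pi}6,\pi]$. We do this by a diffeomorphism that is $O(\epsilon)$-close to the identity and is a translation near both ends.

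Let $L>4$. Use this metric for $x\le L/2$ and its mirror image for $x\ge L/2$. This defines a metric $\gamma_0$ with $\Ric\ge0$ on $\{0<\rho<1\}$, and $\gamma_0\simeq\gE$. On the sector $\{-y\le x\le L+y\}$,
\begin{equation}\label{eq:model}
\gamma_0=dx^2+dy^2+B^2d\vartheta^2,\qquad B\simeq y,\quad|dB|\le C,
\end{equation}
and $B=Ay$ for $2y\le x\le L-2y$.

For $n\ge4$, we regard $x+\ell_0$ as the radial coordinate on the first factor of $\R^{n-2}\times\R^2$, where $\ell_0=\epsilon^{-2}$. Near $\Sigma=I\times S^{n-3}$ the Euclidean metric is then $g_{\R^3}+(\ell_0+x)^2g_{S^{n-3}}$. For $n=3$ we put $\Sigma=I$ and omit all sphere factors.

\begin{lemma}\label{lem:string}
For suitable $L$ and $\epsilon$ there is a smooth AF metric $\gamma$ on $\R^n\setminus\Sigma$, with $R_\gamma\ge0$ and negative mass, that equals $\gamma_0+\ell_0^2g_{S^{n-3}}$ near $\Sigma$.
\end{lemma}

\begin{proof}
Let $\chi$ be a cutoff on $\R^3$, equal to $1$ for $\rho\le\frac12$ and supported in $\{\rho<1\}$. We take it to depend only on $y$ for $2\le x\le L-2$, and to be independent of $L$ near the endpoints. Put
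$$
\Gamma=\chi\gamma_0+(1-\chi)g_{\R^3}+\big(\ell_0+(1-\chi)x\big)^2g_{S^{n-3}} .
$$
This metric is Euclidean for $\rho\ge1$, and $\frac12\gE\le\Gamma\le2\gE$ for small $\epsilon$. Let $V=\chi_1R_\Gamma$, where the cutoff $\chi_1$ vanishes for $\rho\le\frac14$ and equals $1$ for $\rho\ge\frac12$. Then $V\le R_\Gamma$ and $|V|\le C\epsilon$.

Over $2\le x\le L-2$, the three-dimensional factor is $dx^2+dy^2+\tilde B(y)^2d\vartheta^2$. Its total scalar curvature per unit length is $-4\pi\int\tilde B''=4\pi(A-1)$. The two remaining pieces contribute $O(\epsilon)$, independently of $L$. The sphere factor changes curvature and normalized volume by $O_L(\epsilon^2)$. We may therefore fix $L$ so large that, for all small $\epsilon$,
$$
\int V\ge C^{-1}\epsilon\,\ell_0^{n-3},\qquad\int|V|\le C\epsilon\,\ell_0^{n-3}.
$$

By \cite{LSW63}, the Green function of a uniformly Euclidean metric on $\R^n$ is comparable to $|p-p'|^{2-n}$. Its integral over $\{\rho<1\}$ is bounded independently of $p$ and $\ell_0$, since this tube meets a ball of radius $s$ in volume at most $C\min\{s^n,s^{n-3}\}$. A Neumann series thus gives a solution $u=1+O(\epsilon)$ of
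$$
-\tfrac{4(n-1)}{n-2}\Delta_\Gamma u+Vu=0,\qquad u\to1\text{ at infinity}.
$$
Fix $\epsilon$ so small that $\int Vu>0$. The coefficient of $|p|^{2-n}$ in the expansion of $u$ at infinity is then negative.

It remains to make the conformal factor constant near $\Sigma$. Let $Y$ be the Green potential, for the metric $u^{4/(n-2)}\Gamma$, of the Euclidean $(n-2)$-dimensional measure on $\Sigma$. By the same bounds, $Y\to\infty$ at $\Sigma$ and $Y=O(|p|^{2-n})$ at infinity. The function $u_1=u(1+\epsilon_1Y)$ solves the same equation as $u$ off $\Sigma$, and its coefficient is still negative for small $\epsilon_1>0$. Choose $s_0$ with $\{u_1\ge s_0\}\subset\{\rho<\frac14\}$; on this set $u_1$ is harmonic and $R_\Gamma\ge0$. Let $\Theta$ be smooth and concave, with $\Theta(s)=s$ for $s\le s_0$ and $\Theta$ constant for $s\ge2s_0$. Then $\Theta(u_1)^{4/(n-2)}\Gamma$ has nonnegative scalar curvature and negative mass. A constant multiple of it is the required metric.
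\end{proof}

\subsection{Collapsing the string}

Consider the graph of a function $f(x,y)$ in the spacetime $-dt^2+\gamma$, with $f$ supported in the region where $\gamma=\gamma_0+\ell_0^2g_{S^{n-3}}$. If $|df|<1$, it carries the data
$$
g=\gamma-df^2,\qquad k=\frac{\nabla^2_\gamma f}{\sqrt{1-|df|_\gamma^2}} .
$$
These data satisfy the DEC. Off $\supp f$ this is because $R_\gamma\ge0$. Near $\supp f$, the Einstein tensor of the spacetime has energy density $\frac12R_\gamma$, no flux, and stress $\Ric_\gamma-\frac12R_\gamma\gamma$. As $\Ric_\gamma\ge0$, the eigenvalues of the stress lie in $[-\frac12R_\gamma,\frac12R_\gamma]$, which is the spacetime DEC. The energy $E$ is the mass of $\gamma$, so $E<0$.

\textbf{Step 1: The slice.} Divide $[0,L]$ into an even number of intervals of length $\ell$, with endpoints $x_j$. Let $\zeta:\R\to[0,\ell]$ vanish outside $[0,L]$ and have slopes $1,-1,1,\dots,-1$ on these intervals. Write $\zeta=\sum_jc_j|x-x_j|$. For $a>0$, put $P_a(s)=\frac12a^2(s^2+a^2)^{-3/2}$, which has integral one, and
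\begin{equation}\label{eq:F}
F(x,a)=(\zeta*P_a)(x)=\sum_jc_j\sqrt{(x-x_j)^2+a^2},\qquad\omega=\sqrt{1-F_x^2}>0 .
\end{equation}
We claim that
\begin{equation}\label{eq:Fa}
|F_a|\le3\omega .
\end{equation}
Let $\phi(s)=1\mp\zeta'(x-as)\in[0,2]$, with the sign for which $\int\phi P_1=1-|F_x|$. Since $sP_1$ is odd, for every $T>0$ we have
$$
|F_a|=\Big|\int s\phi P_1\Big|\le T\int\phi P_1+2\int_{|s|>T}|s|P_1\le T\omega^2+\frac2T .
$$
Optimizing in $T$ proves \eqref{eq:Fa}.

Fix small $\epsilon_0,y_0>0$. Choose a smooth function $a(y)$ with $a(0^+)=0$ and $0<a'\le\epsilon_0$, such that for small $y$
$$
a=y/\log(1/y)\ \text{ in case (a)},\qquad a=\epsilon_0y\ \text{ in case (b)}.
$$
Define
$$
f=\chi\,F(x,a(y)),\qquad\chi=\chi_1(y/y_0)\,\chi_2(x/y)\,\chi_2\big((L-x)/y\big).
$$
Here the cutoff $\chi_1$ falls from $1$ to $0$ on $[1,2]$, and $\chi_2$ rises from $0$ to $1$ on $[-1,-\frac12]$. Then $f$ is smooth off $I$ and is supported in the sector where \eqref{eq:model} holds. On its support, $\rho\simeq y$.

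We check that the graph is spacelike. Where $\chi$ is locally $1$, \eqref{eq:Fa} gives
\begin{equation}\label{eq:spacelike}
|f_y|\le3\epsilon_0\omega,\qquad1-|df|^2\ge(1-9\epsilon_0^2)\omega^2 .
\end{equation}
For $x\le-y/2$ we have $0\le F\le a^2/(4|x|)$ and $|F_x|\le a^2/(4x^2)$, because $0\le\zeta(s)\le\max\{s,0\}$ and $|\zeta'|\le1$. So $|df|\le C\epsilon_0$ there, with $C$ absolute, and likewise for $x\ge L+y/2$. For $y\ge y_0$ we have $0\le F\le\ell$ and $|F_x|\le C\ell/a(y_0)$. Taking first $\epsilon_0$ and then $\ell$ small, we get $|df|\le\frac12$ in all these transition regions. From now on constants may depend on $\epsilon_0$ and $\ell$, and we work near $I$.

\textbf{Step 2: Estimates for $g$ and $k$.} Let $D(x)=\min_j|x-x_j|$ on $[0,L]$ and $D=0$ elsewhere, and put $\omega_0=a/(D+a)$. Then $\omega\simeq\omega_0$. Indeed, $|F_x|\le\frac12$ off $[0,L]$. On an interval where $\zeta'=1$, we have $1+F_x\simeq1$ and
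$$
\int_D^{D+\ell}P_a\le1-F_x\le2\int_{|s|>D}P_a ,
$$
and both bounds are comparable to $\omega_0^2$. The intervals where $\zeta'=-1$ are symmetric. Together with \eqref{eq:spacelike}, this shows that $g$ is the product of $\ell_0^2g_{S^{n-3}}$ with a metric
\begin{equation}\label{eq:g}
g_3\simeq\omega_0^2\,dx^2+dy^2+y^2d\vartheta^2 .
\end{equation}

Differentiating the sum in \eqref{eq:F} term by term gives
\begin{equation}\label{eq:second}
|F_{xx}|\le C\omega_0^3/a,\qquad|F_{xa}|\le C\omega_0^2/a,\qquad|F_{aa}|\le C\omega_0/a .
\end{equation}
Also $|a''|\le C/a$. By \eqref{eq:spacelike} and \eqref{eq:g}, the part of $k$ in the $(x,y)$-plane has $g$-norm at most $C/a$. In the transition regions the same holds, since there $\omega_0=1$, $F\le Cy$ and $|\nabla^i\chi|\le Cy^{-i}$. The only other component of $k$ satisfies
$$
\frac{|k_{\vartheta\vartheta}|}{B^2}=\frac{|\langle dB,df\rangle|}{B\sqrt{1-|df|^2}}\le C\,\frac{|B_x|+|f_y|}{y\,\omega_0}\le\frac Ca ,
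$$
because $B_x=0$ unless $D\le2y$. Hence
\begin{equation}\label{eq:k}
|k|_g\le C/a(y)\ \text{ on }\supp f,\qquad k=0\ \text{ elsewhere}.
\end{equation}
We also record that
\begin{equation}\label{eq:length}
\int_{-y}^{L+y}\omega_0\,dx\le Ca\log(1/a)+2y .
\end{equation}

\textbf{Step 3: Proof of Theorem \ref{thm:examples}(a).} In this case the right side of \eqref{eq:length} is $O(y)$. Put $\omega_1=1-\chi+\chi\omega$, so that $\omega_1\simeq\omega_0$, and let
$$
X(x,y)=x+\int_{-\infty}^x(\omega_1-1)\,ds .
$$
By \eqref{eq:second} we have $|\partial_a\omega|\le C\omega_0/a$. Since $a'/a\le2/y$, \eqref{eq:length} gives $|X_y|\le C$. As $X_x=\omega_1$, we obtain
$$
dX^2+dy^2\simeq\omega_0^2\,dx^2+dy^2 .
$$
For $x\le-y$ we have $X=x$. For $x\ge L+y$ we have $X=x-L+m(y)$, with $|m|\le Cy$ and $|m'|\le C$. To remove $m$ near the axis, put $X'=X-\chi_3(X/y)\,m(y)$. Here $\chi_3$ rises from $0$ to $1$ on a compact subinterval of $(0,\infty)$, so slowly that $|\chi_3'm/y|\le\frac12$. The change $(X,y)\mapsto(X',y)$ is bi-Lipschitz. Near the axis, $X'=x$ to the left of $I$ and $X'=x-L$ to the right.

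Thus $\Phi=(X',y,\vartheta)$ is a diffeomorphism from a deleted neighborhood of $I$ onto a deleted neighborhood of $0\in\R^3$, with $\Phi^*\gE\simeq g_3$ and $|\Phi|\simeq\rho$. Collapse each segment $I\times\{p\}$ to a point and use $\Phi\times\mathrm{id}$ as a chart. We obtain a smooth manifold $M$ on which $g$ is an $L^\infty$ metric, smooth off $\cS=\{0\}\times S^{n-3}$. By \eqref{eq:k}, $|k|\le Cr^{-1}|\log r|$. \qed

\textbf{Step 4: Proof of Theorem \ref{thm:examples}(b).} Let $M$ be the completion of $(\R^n\setminus\Sigma,g)$. By \eqref{eq:g} and \eqref{eq:length}, the level sets of $\rho$ have $g_3$-diameter $O(\rho|\log\rho|)$. So again $\cS=\{\mathrm{pt}\}\times S^{n-3}$. Moreover $r\simeq\rho$, and balls of radius $s$ centered on $\cS$ have volume $O(s^n|\log s|)$. Hence $\cS$ has codimension greater than every $c<3$, and $|k|\le C/r$ by \eqref{eq:k}.

For \eqref{eq:form} it suffices to prove Hardy's inequality for the model metric in \eqref{eq:g}, and apply it on each three-dimensional fiber. Let $\chi_4(D)$ be a cutoff, equal to $1$ near $0$ and to $0$ near $\ell/2$, with $D\chi_4'\ge-\frac14$. Put
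$$
W=y\,\partial_y+(x-x_j)\chi_4(D)\,\partial_x ,
$$
where $x_j$ is the corner nearest to $x$. Then $W\rho=\rho$ and $|W|\le C\rho$. For small $y$,
$$
\rho^2\divv(\rho^{-2}W)=\chi_4+D\chi_4'+(1-\chi_4)\frac D{D+a}\ge\frac12 .
$$
Integration by parts gives $\int\rho^{-2}\phi^2\le C\int|d\phi|^2$ for $\phi$ compactly supported in a small deleted neighborhood of $I$. \qed

\subsection{A vacuum example}

We prove Theorem \ref{thm:examples}(c). Let $m<0$ and $\kappa\in\{0,1\}$. The Schwarzschild spacetime of mass $m$ contains a slice with $k=\kappa g_0$ and
$$
g_0=\frac{d\varrho^2}{1+\kappa\varrho^2-2m\varrho^{2-n}}+\varrho^2g_{S^{n-1}}=ds^2+\varrho(s)^2g_{S^{n-1}},\qquad s>0 .
$$
It is AF for $\kappa=0$ and hyperboloidal for $\kappa=1$, with $E=m$. Since $\varrho'>1$, we have $\varrho>s$. Let $\chi(s)$ be a cutoff equal to $1$ near $0$ and to $0$ for $s\ge1$, and put
$$
g_*=g_0-\chi^2(\varrho^2-s^2)\,g_{S^{n-1}} .
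$$
Identify the slice with $\R^n\setminus\{0\}$ by $s=|x|$. Then $g_*$ is Euclidean near the origin.

Write $g_{S^{n-1}}=\sum_id(x_i/s)^2$, and take a partition of unity by squares in the variable $s$. This gives a locally finite sum $g_0-g_*=\sum_{j\ge1}a_j^2\,d\ell_j^2$, with $a_j\in C_c^\infty(\{0<s\le1\})$ and $\ell_j$ smooth. Apply Lemma \ref{lem:corrugation} to the terms one at a time, making the $j$-th error at most $2^{-j-1}e^{-1/s}$ in the $g_*$-norm. The lemma applies at every step, because the metric to be approximated is at least $\frac12g_*$.

Each compact set is affected by only finitely many steps. The result is a smooth spacelike immersion of $\R^n\setminus\{0\}$ into the Schwarzschild spacetime, which is unchanged for $s\ge1$. Its induced data are vacuum, have $E=m<0$, and satisfy $|g-g_*|_{g_*}\le e^{-1/s}$. \qed

\section{Appendix}

The following lemma is a version of the corrugation step in \cite{Bou24}. We include the short proof because we need control of the support.

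\begin{lemma}\label{lem:corrugation}
Let $F$ be a spacelike immersed hypersurface in a time-oriented Lorentzian manifold, with induced metric $g_F$. Let $a$ and $\ell$ be smooth functions on its domain, such that $a$ has compact support and $g_F-a^2d\ell^2$ is positive definite. Then for large $N$ there are smooth spacelike immersions $F_N$, equal to $F$ off $\supp a$, whose induced metrics converge uniformly to $g_F-a^2d\ell^2$.
\end{lemma}

\begin{proof}
For $p\in[0,1)$ put
$$
\phi_2(p,t)=A(p)\cos t,\qquad\phi_1(p,t)=\frac{\phi_2^2-1}{1+\sqrt{1-p+p\,\phi_2^2}} .
$$
The mean of $\phi_1$ in $t$ is negative for $A=0$, has positive derivative in $A^2$, and is unbounded. So there is a unique $A(p)>0$ for which it vanishes, and $A$ is smooth. Both $\phi_i$ then have smooth periodic primitives $\Phi_i$ in $t$, and
$$
2\phi_1+p\,\phi_1^2-\phi_2^2=-1 .
$$
Take $p=a^2|d\ell|^2_{g_F}<1$, let $\nu$ be the future unit normal, and let $\xi=dF(\nabla\ell)$. Define
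$$
F_N=\exp_F\Big(\tfrac1N\big(a^2\,\Phi_1(p,N\ell)\,\xi+a\,\Phi_2(p,N\ell)\,\nu\big)\Big).
$$
Then $dF_N=dF+(a^2\phi_1\xi+a\phi_2\nu)\otimes d\ell+O(1/N)$. The induced metric is therefore
$$
g_F+a^2\big(2\phi_1+p\,\phi_1^2-\phi_2^2\big)d\ell^2+O(1/N)=g_F-a^2d\ell^2+O(1/N). \qedhere
$$
\end{proof}

\end{document}
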